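\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{cor}[Theo]{Corollary}
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remas}[Theo]{Remarks}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{|\textnormal{D}|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Supercritical Boussinesq system]{On an Osgood condition and its application to the supercritical Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Boussinesq system with nonlocal viscosity and nonlocal thermal diffusion. Let $A(r)$ and $B(r)$ be the rates at which they act at scale $r$. If the order of the viscosity lies in $]\sqrt{13}-3,1[$, we prove global well-posedness for large data under the single condition $\int_0^1A(r)B(r)dr=\infty$. This reaches dissipations strictly weaker than those of the critical line $\alpha+\beta=1$. For instance, one may divide $\DD^\alpha$ and $\DD^{1-\alpha}$ by powers of a logarithm whose exponents add up to one. One may also use a thermal diffusion which is critical only along an arbitrarily sparse sequence of scales. The main tool is a smoothing effect for the hypodissipative Navier-Stokes equations with a bounded force.
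\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first consider the planar Navier-Stokes equations with a weak nonlocal viscosity,
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_tv+v\cdot\nabla v+\cA v+\nabla\pi=f,\quad (t,x)\in\RR_+\times\RR^2\\
\dive v=0\\
v_{|t=0}=v_0.
\end{array}\right.
\end{equation}
All the dissipations in this paper are \emph{jump operators}, by which we mean
$$
\cA u(x)=\int_{\RR^2}\big(u(x)-u(x+y)\big)J_\cA(y)dy,
$$
with $J_\cA$ even, nonnegative and such that $\int\min(1,|y|)J_\cA(y)dy<\infty$. For the viscosity we make the following assumption.

\medskip
\noindent{\bf (H)} There are a nonincreasing function $A:]0,1]\to]0,\infty[$, exponents $\sqrt{13}-3<\alpha\le\bar\alpha<1$ and a constant $C$ such that $J_\cA(y)\ge|y|^{-2}A(|y|)$ for $0<|y|\le1$, and
\begin{equation}\label{scal}
C^{-1}\Big(\frac\eta\xi\Big)^{\alpha}\le\frac{A(\xi)}{A(\eta)}\le C\Big(\frac\eta\xi\Big)^{\bar\alpha},\qquad0<\xi\le\eta\le1.
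\end{equation}

\medskip
The model case is $\cA=\DD^\alpha$, with $A(r)=cr^{-\alpha}$. Our first result says that a bounded force of any size produces the same modulus of continuity as in the linear Stokes problem, up to a Lipschitz error. The dyadic blocks $\Delta_q$ are recalled in Section \ref{prelim}.

\begin{Theo}\label{thmNS}
Assume {\rm(H)}. Let $\sigma>2$, $T<\infty$, and let $v,f\in C([0,T[;H^\sigma)$ satisfy \eqref{NS}, with $f\in L^\infty([0,T[;L^2\cap L^\infty)$. Then for $t<T$ and $0<\xi=|x-y|\le1$,
$$
\frac{|v(t,x)-v(t,y)|}{\xi}\le C_T+C\sum_{q\ge0}\min\big(1,(2^q\xi)^{-\frac12}\big)\frac{2^q}{A(2^{-q})}\|\Delta_qf\|_{L^\infty_tL^\infty}.
$$
The constant $C$ depends only on the data in {\rm(H)}. The constant $C_T$ depends in addition only on $\sigma$, $T$, $\|v_0\|_{H^\sigma}$ and $\|f\|_{L^\infty_T(L^2\cap L^\infty)}$.
\end{Theo}

The difficulty is that the vorticity is forced by the derivative of a bounded function, whereas an energy estimate recovers only $\frac\alpha2$ derivatives. We therefore split the vorticity into two parts. The first part receives the whole force, but its frequencies below a large threshold are artificially damped. It is small in a Besov space of negative index. The second part receives what the damping has removed. This source is spectrally localized, and an $L^p$ estimate with large $p$ can absorb it.

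The main purpose of the paper is an application to the Boussinesq system
\begin{equation}\label{B}
\left\{\begin{array}{l}
\partial_tv+v\cdot\nabla v+\cA v+\nabla\pi=\theta e_2\\
\partial_t\theta+v\cdot\nabla\theta+\cB\theta=0\\
\dive v=0\\
v_{|t=0}=v_0,\quad\theta_{|t=0}=\theta_0.
\end{array}\right.
\end{equation}
Here $\theta$ is the temperature and $e_2=(0,1)$. When $\cA=\DD^\alpha$ and $\cB=\DD^\beta$, the line $\alpha+\beta=1$ is called critical. Its endpoints were treated by Hmidi, Keraani and Rousset \cite{HKR1,HKR2}. In its interior, global regularity for large data was proved for $\alpha>0.9132\ldots$ by Jiu, Miao, Wu and Zhang \cite{JMWZ}, for $\alpha>0.7981\ldots$ by Stefanov and Wu \cite{SW}, and for $\alpha>\frac{10}{13}$ by Wu, Xu, Xue and Ye \cite{WXXY}. The range $\alpha>\frac23$ is studied in \cite{HS} and, for small temperatures, in \cite{SWXY}. Very recently Li, Wu, Xu and Ye \cite{LWXY} reached $\alpha>\frac{\sqrt{57}-5}{4}=0.637\ldots$ by a quadratic normal form.

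It is natural to ask whether this line can be crossed. At the inviscid endpoint, Hmidi \cite{H} showed that $\DD$ can be replaced by $\DD\log^{-b}(\lambda+\DD)$ with $b\in[0,\frac12]$ and $\lambda$ large. For active scalars, logarithmically supercritical results are due to Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV}. We know of no such result for \eqref{B} at an interior point of the line. The argument of \cite{LWXY}, for example, ends with a H\"older estimate for critical drifts, which is not available once the dissipation is weakened.

We measure the strength of a jump operator $\cB$ at scale $r$ by the nonincreasing function
$$
B(r):=\sup_{\rho\ge r}\Big(\rho^2\essinf_{|y|\le\rho}J_\cB(y)\Big).
$$
For $\cB=\DD^\beta$ one has $B(r)=cr^{-\beta}$. No scaling property of $B$ will be assumed.

\begin{Theo}\label{main}
Let $\cA$ and $\cB$ be jump operators. Assume that $\cA$ satisfies {\rm(H)} and that
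\begin{equation}\label{osg}
\int_0^1A(r)B(r)\,dr=+\infty.
\end{equation}
Let $\sigma>2$ and $(v_0,\theta_0)\in H^\sigma(\RR^2)$ with $\dive v_0=0$. Then \eqref{B} has a unique global solution $(v,\theta)\in C(\RR_+;H^\sigma)$.
\end{Theo}

\begin{cor}\label{corlog}
Let $\alpha\in]\sqrt{13}-3,1[$ and $\nu_1,\nu_2>0$. Let $a,b\in\RR$ satisfy $a+b\le1$, and let $\log\lambda\ge\max\big(1,\frac{2|a|}{\alpha},\frac{2|b|}{1-\alpha}\big)$. Then the conclusion of Theorem \ref{main} holds for
$$
\cA=\nu_1\frac{\DD^\alpha}{\log^a(\lambda+\DD)},\qquad\cB=\nu_2\frac{\DD^{1-\alpha}}{\log^b(\lambda+\DD)}\cdot
$$
\end{cor}

The proof of Theorem \ref{main} does not use any combination of the vorticity and the temperature as a new unknown. Theorem \ref{thmNS} allows us to treat $\theta$ as an active scalar, and we then apply the method of moduli of continuity of Kiselev, Nazarov and Volberg \cite{KNV}. As in \cite{DKSV}, the derivative of the modulus is proportional to the integrand of \eqref{osg}. We build the modulus from large scales down to a stopping scale, and this is why $B$ needs no regularity.

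\begin{remas}
\begin{enumerate}
\item The thermal diffusion may be far below the critical one at most scales. Let $\cA=\DD^\alpha$, let $N_1\ge1$, $N_{k+1}\ge2N_k$, and set
$$
\cB=\sum_{k\ge1}N_k^{1-\alpha}\big(\textnormal{Id}-e^{\Delta/N_k^2}\big).
$$
Then $B(r)\ge cN_k^{1-\alpha}$ for $r\le N_k^{-1}$, so that \eqref{osg} holds. It still holds if the $k$-th term is divided by $k$. On the other hand, the symbol of $\cB$ is at most $CN_k$ at all frequencies below $N_{k+1}^{1/2}$, and the sequence $(N_k)$ can grow as fast as we wish.
\item Since $\sqrt{13}-3=0.605\ldots$, Corollary \ref{corlog} crosses the critical line at every interior point covered by the works quoted above.
\item The number $\sqrt{13}-3$ solves $\alpha=\frac{4-2\alpha}{4+\alpha}$. This number and the curve $\beta=\frac{4-2\alpha}{4+\alpha}$ already appear in the subcritical result of Stefanov, Wu, Xu and Ye \cite{SWXY2}.
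\item We do not treat $0<\alpha\le\sqrt{13}-3$, even in the critical case. Nor do we prove that \eqref{osg} is necessary, although the analogous condition is sharp for the Burgers equation \cite{DKSV}.
\end{enumerate}
\end{remas}

\section{Notations and preliminaries}\label{prelim}

\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\RR^2)$ and $p'$ for the conjugate exponent of $p$. We set $\delta_yu=u(\cdot+y)-u$ and $\omega=\curl v$. We fix a smooth even probability density $\psi$ supported in the unit disc, and put $\psi_\ell=\ell^{-2}\psi(\cdot/\ell)$. Finally, $a_q:=A(2^{-q})$ for $q\ge0$. By \eqref{scal},
\begin{equation}\label{low}
A(r)\ge cr^{-\alpha}\quad(0<r\le1),\qquad a_q\ge c2^{q\alpha}.
\end{equation}

\subsection{Functional spaces}
Let $(\Delta_q)_{q\ge-1}$ be the inhomogeneous Littlewood-Paley decomposition of \cite{BCD}. The symbol of $\Delta_{-1}$ is supported in the ball of radius $\frac43$. For $q\ge0$, that of $\Delta_q$ is supported in the annulus of radii $\frac342^q$ and $\frac832^q$. We set
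$$
S_q=\sum_{j\le q-1}\Delta_j,\qquad\widetilde\Delta_q=\sum_{|j-q|\le1}\Delta_j,\qquad\|u\|_{B^{-s}_{p,\infty}}=\sup_{q\ge-1}2^{-qs}\|\Delta_qu\|_p.
$$
The classical Bernstein inequalities will be used freely.

\subsection{Local theory}
A jump operator is a Fourier multiplier with a nonnegative symbol of at most linear growth. Hence the usual energy method applies to \eqref{B}, see \cite{BCD,MB}. For $\sigma>2$ there is a unique maximal solution
$$
(v,\theta)\in C([0,T^*[;H^\sigma)\cap C^1([0,T^*[;H^{\sigma-1}),
$$
and
\begin{equation}\label{crit}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\big(\|\nabla v\|_\infty+\|\nabla\theta\|_\infty\big)dt=\infty.
\end{equation}

\section{Maximum principle and Bernstein inequalities}

\subsection{Logarithmic dissipations}
Corollary \ref{corlog} rests on the following lemma. For $a\ge0$ and $\lambda$ large, the positivity of the corresponding semigroup was proved in \cite{H} by means of Askey's criterion. We also need a lower bound for the kernel.

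\begin{lem}\label{kernel}
Let $\gamma\in]0,1[$, $a\in\RR$, $\log\lambda\ge\max(1,2|a|/\gamma)$ and $\phi(s)=s^\gamma\log^{-a}(\lambda+s)$. Then $\phi$ is increasing, and $\phi(\DD)$ is a jump operator whose kernel satisfies $J(y)\ge c|y|^{-2}\phi(1/|y|)$.
\end{lem}

\begin{proof}
Monotonicity follows from $s\phi'/\phi\ge\gamma-|a|/\log\lambda>0$. The function $\phi$ is holomorphic in the right half-plane. For $s>0$ we have $|\arg\log(\lambda+is)|\le\frac{\pi}{2\log\lambda}$, so $\arg\phi(is)\in[\frac{\gamma\pi}4,\frac{3\gamma\pi}4]$. Thus $\operatorname{Im}\phi(is)$ is comparable to $\phi(s)$. Cauchy's formula for $\phi(\sqrt z)/z$ in the slit plane gives
$$
\phi(\sqrt z)=\frac1\pi\int_0^\infty\Big(1-\frac{t}{t+z}\Big)\operatorname{Im}\phi(i\sqrt t)\,\frac{dt}t,\qquad z>0.
$$
Let $g$ be the kernel of $(1-\Delta)^{-1}$. It is a positive radial probability density with exponential decay. It follows that $\phi(\DD)$ has the kernel
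$$
J(y)=\frac1\pi\int_0^\infty g(\sqrt t\,y)\operatorname{Im}\phi(i\sqrt t)\,dt.
$$
The lower bound is obtained by restricting the integral to $1\le t|y|^2\le2$. Moreover
$$
\int\min(1,|y|)J(y)dy\le C\int_0^\infty\min(1,t^{-\frac12})\phi(\sqrt t)\frac{dt}t<\infty.\qedhere
$$
\end{proof}

\subsection{Generalized Bernstein inequalities}
Let $p\ge2$ be an even integer and $u\in H^1\cap L^\infty$. Since the kernel is even,
$$
\cD(u):=\int\cA u\,u^{p-1}dx=\frac12\iint\delta_yu\,\delta_y(u^{p-1})\,J_\cA(y)\,dxdy,
$$
and the last integrand is nonnegative. The same holds for $\cB$. Hence the solutions of \eqref{B} satisfy
\begin{equation}\label{max}
\|\theta(t)\|_2\le\|\theta_0\|_2,\qquad\|\theta(t)\|_\infty\le\|\theta_0\|_\infty.
\end{equation}
In the next lemma, \eqref{b1} is an integrated form of the nonlinear lower bounds of Constantin and Vicol \cite{CV}. Inequalities like \eqref{b2} can be found in \cite{CMZ,H,Li}, and the idea of removing a bump from a positive kernel is used in \cite{Li}.

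\begin{lem}\label{bern}
Assume {\rm(H)}. There are $c>0$ and an integer $q_1\ge1$, both independent of $p$, such that for $0<\ell\le1$ and $q\ge q_1$,
\begin{align}
\cD(u)&\ge cA(\ell)\big(\|u\|_p-\|\psi_\ell\star u\|_p\big)\|u\|_p^{p-1},\label{b1}\\
\cD(\Delta_qu)&\ge c\,a_q\|\Delta_qu\|_p^p,\label{b2}\\
\|\widetilde\Delta_q(u^{p-1})\|_{p'}&\le C_p\,a_q^{-\frac12}\,\cD(u)^{\frac12}\|u\|_p^{\frac p2-1}.\label{b3}
\end{align}
\end{lem}

\begin{proof}
By (H) we have $J_\cA\ge cA(\ell)\psi_\ell$. Therefore
\begin{equation}\label{b0}
\cD(u)\ge\frac c2A(\ell)\iint\delta_yu\,\delta_y(u^{p-1})\psi_\ell(y)\,dxdy=cA(\ell)\int(u-\psi_\ell\star u)u^{p-1}dx,
\end{equation}
and \eqref{b1} follows from H\"older's inequality.

Let $w$ be of the form $\Delta_qu$ or $\widetilde\Delta_qu$, with $q\ge1$. Writing $w=\dive\nabla\Delta^{-1}w$, we get
\begin{equation}\label{moll}
\|\psi_\ell\star w\|_r\le C(2^q\ell)^{-1}\|w\|_r,\qquad1\le r\le\infty.
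\end{equation}
Fix $q_1$ with $C2^{-q_1}\le\frac12$, and take $\ell=2^{q_1-q}$. By \eqref{scal} we have $A(\ell)\ge ca_q$, so \eqref{b1} gives \eqref{b2}.

With the same $\ell$, \eqref{moll} yields
$$
\|\widetilde\Delta_q(u^{p-1})\|_{p'}\le2\big\|\widetilde\Delta_q\big(u^{p-1}-\psi_\ell\star u^{p-1}\big)\big\|_{p'}\le C\int\|\delta_y(u^{p-1})\|_{p'}\psi_\ell(y)dy.
$$
By the mean value theorem,
$$
|\delta_y(u^{p-1})|\le\sqrt p\,\big(\delta_yu\,\delta_y(u^{p-1})\big)^{\frac12}\big(|u|+|u(\cdot+y)|\big)^{\frac p2-1}.
$$
To obtain \eqref{b3}, we apply H\"older's inequality in $x$, the Cauchy-Schwarz inequality in $y$, and \eqref{b0}.
\end{proof}

\begin{cor}\label{duh}
Let $V$ be a bounded Lipschitz divergence-free vector field, let $K\ge0$, and suppose that
$$
(\partial_t+V\cdot\nabla+\cA+K)\Delta_qu=F,
$$
with $\Delta_qu$ and $F$ continuous in time with values in $L^2\cap L^\infty$. Set $d_q=K+ca_q$ if $q\ge q_1$ and $d_q=K$ otherwise. If $d_q>0$, then for $p$ even or $p=\infty$,
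$$
\|\Delta_qu(t)\|_p\le\|\Delta_qu(0)\|_p+d_q^{-1}\|F\|_{L^\infty_tL^p}.
$$
\end{cor}

\begin{proof}
For even $p$, \eqref{b2} gives $\frac d{dt}\|\Delta_qu\|_p+d_q\|\Delta_qu\|_p\le\|F\|_p$, and we integrate. Since $c$ does not depend on $p$, we may then let $p\to\infty$.
\end{proof}

\section{Commutator estimates}

For $q\ge-1$ we set
$$
R_q(v,h):=\Delta_q(v\cdot\nabla h)-S_{q+1}v\cdot\nabla\Delta_qh.
$$
We shall use the following standard bound twice.

\begin{lem}\label{com}
If $\dive v=0$ and $p\in[1,\infty]$, then
\begin{align*}
\|R_q(v,h)\|_p\le{}&C\sum_{k\le q}\|\Delta_k\nabla v\|_\infty\sum_{l\le q+2}2^{l-q}\|\Delta_lh\|_p\\
&+C\sum_{k>q}2^{q-k}\|\Delta_k\nabla v\|_\infty\sum_{l\le k+2}\|\Delta_lh\|_p.
\end{align*}
\end{lem}

\begin{proof}
Incompressibility and the location of the spectra give
$$
R_q(v,h)=[\Delta_q,S_{q+1}v\cdot\nabla]S_{q+3}h+\sum_{k>q}\dive\Delta_q(\Delta_kv\,S_{k+3}h).
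$$
We write $\Delta_q$ as a convolution and use the mean value theorem. This bounds the first term by $C2^{-q}\|\nabla S_{q+1}v\|_\infty\|\nabla S_{q+3}h\|_p$. In the sum we have $k\ge0$, so $\|\Delta_kv\|_\infty\le C2^{-k}\|\Delta_k\nabla v\|_\infty$. Bernstein inequalities complete the proof.
\end{proof}

\section{Smoothing effects}

In this section we work under the assumptions of Theorem \ref{thmNS}, and $C_T$ has the meaning given there. The energy estimate gives
$$
\|v(t)\|_2\le\|v_0\|_2+T\|f\|_{L^\infty_TL^2}\le C_T,
$$
and the vorticity satisfies
\begin{equation}\label{vort}
\partial_t\omega+v\cdot\nabla\omega+\cA\omega=\curl f.
\end{equation}

\subsection{A subcritical bound for the velocity}
We first bound $v$ in a H\"older space of exponent larger than $\frac12$. This is the only place where $\alpha>\frac12$ is not enough and we need $\alpha>\sqrt{13}-3$.

\begin{prop}\label{holder}
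There exists $\tau\in]0,\frac12[$, depending only on $\alpha$, such that
$$
\|\Delta_q\nabla v(t)\|_\infty\le C_T2^{q\tau},\qquad q\ge-1,\quad t<T.
$$
\end{prop}

\begin{proof}
\underline{\it Step 1: the parameters.}
Fix $s$ with $\max(1-\alpha,\frac\alpha2)<s<\frac12$. The condition $\alpha>\sqrt{13}-3$ means that $\alpha(2+\frac\alpha2)>2-\alpha$. We can thus fix an even integer $p$ so large that $\varepsilon:=\frac2p$ satisfies
\begin{equation}\label{par}
1-s+4\varepsilon<\alpha,\qquad s+2\varepsilon<\frac12,\qquad(\alpha-3\varepsilon)\Big(2+\frac\alpha2\Big)>2-\alpha+2\varepsilon.
\end{equation}
In particular $1-2\alpha+8\varepsilon<0$. Let $Q>q_1$ be a large integer, to be chosen, and set
$$
\mu=2^Q,\qquad K=\mu^{\alpha-\varepsilon},\qquad M=\mu^{\alpha-3\varepsilon},\qquad X=\mu^{1-s-\alpha+2\varepsilon}\le1.
$$
The constants in Steps 3 and 4 do not depend on $Q$.

\medskip
\underline{\it Step 2: splitting of the vorticity.}
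Let $h\in C([0,T[;H^{\sigma-1})$ solve the linear problem
\begin{equation}\label{eqh}
\partial_th+v\cdot\nabla h+\cA h+KS_Qh=\curl f,\qquad h_{|t=0}=0.
\end{equation}
(Adding a large damping to an auxiliary linear equation is a familiar device for randomly forced flows, see \cite{CF}. Here it matters that the damping is localized in frequency and that the transport term is kept.) By \eqref{vort}, the function $G:=\omega-h$ satisfies
\begin{equation}\label{eqG}
\partial_tG+v\cdot\nabla G+\cA G=KS_Qh,\qquad G_{|t=0}=\omega_0.
\end{equation}
Take $Q$ so large that $\|\omega_0\|_p\le M/2$. Suppose that on an interval $[0,t_1]\subset[0,T[$ we have
\begin{equation}\label{boot}
\|h(t)\|_{B^{-s}_{p,\infty}}\le X,\qquad\|G(t)\|_p\le M.
\end{equation}
We shall improve both bounds by a factor two.

\medskip
\underline{\it Step 3: estimate of $h$.}
The Bernstein and Calder\'on-Zygmund inequalities give, for $k\ge-1$,
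\begin{equation}\label{gradv}
\|\Delta_k\nabla v\|_\infty\le C2^{k\varepsilon}\|\Delta_k\omega\|_p\le C2^{k\varepsilon}\big(M+X2^{ks}\big).
\end{equation}
Since $2s+\varepsilon<1$, Lemma \ref{com} implies
$$
\|R_q(v,h)\|_p\le CX2^{qs}\,2^{q\varepsilon}\big(M+X2^{qs}\big).
$$
We localize \eqref{eqh} in the form
$$
(\partial_t+S_{q+1}v\cdot\nabla+\cA+K)\Delta_qh=\Delta_q\curl f+K(\textnormal{Id}-S_Q)\Delta_qh-R_q(v,h).
$$
The second term on the right vanishes for $q\le Q-2$. By Corollary \ref{duh},
$$
2^{-qs}\|\Delta_qh\|_p\le\frac{C_T}{d_q}\Big(2^{q(1-s)}+KX\,{\bf1}_{q\ge Q-1}+X2^{q\varepsilon}\big(M+X2^{qs}\big)\Big).
$$
Put $N=\max(\mu,2^q)$. By \eqref{low} we have $d_q\ge cN^{\alpha-\varepsilon}$ for all $q$, and $K/d_q\le C\mu^{-\varepsilon}$ for $q\ge Q-1$. Hence
$$
2^{-qs}\|\Delta_qh\|_p\le C_T\Big(N^{1-s-\alpha+\varepsilon}+X\mu^{-\varepsilon}+XMN^{2\varepsilon-\alpha}+X^2N^{s+2\varepsilon-\alpha}\Big).
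$$
All the powers of $N$ are negative by \eqref{par}, so we may replace $N$ by $\mu$. This gives
$$
\|h\|_{B^{-s}_{p,\infty}}\le C_TX\big(\mu^{-\varepsilon}+\mu^{1-2\alpha+4\varepsilon}\big)\le\frac X2
$$
on $[0,t_1]$, provided $Q$ is large.

\medskip
\underline{\it Step 4: estimate of $G$.}
We multiply \eqref{eqG} by $G^{p-1}$ and integrate:
$$
\frac1p\frac d{dt}\|G\|_p^p+\cD(G)=K\sum_{q<Q}\int\Delta_qh\;\widetilde\Delta_q(G^{p-1})\,dx.
$$
For $q<q_1$ we use H\"older's inequality alone, and for $q\ge q_1$ we use \eqref{b3}. Note that $KX=\mu^{1-s+\varepsilon}$. Since $s>\frac\alpha2$, we also have $\sum_{q_1\le q<Q}2^{qs}a_q^{-1/2}\le C\mu^{s-\frac\alpha2}$. The right-hand side is therefore at most
$$
C\mu^{1-s+\varepsilon}\|G\|_p^{p-1}+C\mu^{1-\frac\alpha2+\varepsilon}\,\cD(G)^{\frac12}\|G\|_p^{\frac p2-1}.
$$
By \eqref{par} we have $\mu^{1-s+\varepsilon}\le M$. Young's inequality and \eqref{boot} then yield
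\begin{equation}\label{Lp}
\frac1p\frac d{dt}\|G\|_p^p+\frac12\cD(G)\le CM^p+C\mu^{2-\alpha+2\varepsilon}M^{p-2}.
\end{equation}

We now bound $\cD(G)$ from below by means of the kinetic energy. Take $\ell=M^{-\frac12}$. We estimate $\psi_\ell\star\omega$ by Young's convolution inequality, and $\psi_\ell\star h$ by \eqref{moll} and \eqref{boot}. For large $Q$ we obtain
$$
\|\psi_\ell\star G\|_p\le C\ell^{-2+\varepsilon}\|v\|_2+C\ell^{-s}X\le C_T\big(M^{1-\frac\varepsilon2}+M^{\frac s2}\big)\le\frac M4.
$$
Consider a time at which $\|G\|_p\ge M/2$. Then \eqref{b1} and \eqref{low} give $\cD(G)\ge cM^{p+\frac\alpha2}$, and \eqref{Lp} becomes
$$
\frac1p\frac d{dt}\|G\|_p^p\le M^{p-2}\Big(-\frac c2M^{2+\frac\alpha2}+CM^2+C\mu^{2-\alpha+2\varepsilon}\Big).
$$
By the last condition in \eqref{par}, this is negative for large $Q$. Since $\|G(0)\|_p\le M/2$, we conclude that $\|G\|_p\le M/2$ on $[0,t_1]$.

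\medskip
\underline{\it Step 5: conclusion.}
The conditions imposed on $Q$ do not involve $t_1$, and they only involve the quantities on which $C_T$ may depend. The norms in \eqref{boot} are continuous in time, so \eqref{boot} holds on the whole of $[0,T[$. The result follows from \eqref{gradv}, with $\tau=s+\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thmNS}}
Fix $t<T$ and $\xi\in]0,1]$, and set
$$
z_q=\|\Delta_q\nabla v\|_{L^\infty_tL^\infty},\qquad w_q=\min\big(1,(2^q\xi)^{-\frac12}\big),\qquad W=\sum_{q\ge-1}w_qz_q.
$$
The sum $W$ is finite because $v\in C([0,t];H^\sigma)$ with $\sigma>2$. Proposition \ref{holder} gives $\sum_{l\le k+2}z_l\le C_T2^{k\tau}$. Inserting this in Lemma \ref{com}, we find
$$
\|R_q(v,\omega)\|_{L^\infty_tL^\infty}\le C_T2^{q\tau}\sum_{k\ge-1}2^{-(1-\tau)|k-q|}z_k.
$$
We localize \eqref{vort} and apply Corollary \ref{duh} with $K=0$ and $p=\infty$. For $q\ge q_1$ this gives
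$$
z_q\le C\|\Delta_q\omega_0\|_\infty+C\frac{2^q}{a_q}\|\Delta_qf\|_{L^\infty_tL^\infty}+C_T\frac{2^{q\tau}}{a_q}\sum_{k\ge-1}2^{-(1-\tau)|k-q|}z_k.
$$
Since $w_q\le2^{|k-q|/2}w_k$ and $1-\tau>\frac12$, we have $\sum_qw_q2^{-(1-\tau)|k-q|}\le Cw_k$. Moreover $2^{q\tau}/a_q\to0$ by \eqref{low}. Hence there is $q_2\ge q_1$, independent of $t$ and $\xi$, such that the last term contributes at most $W/2$ to $\sum_{q\ge q_2}w_qz_q$. The blocks $q<q_2$ are controlled by Proposition \ref{holder}, and $\sum_q\|\Delta_q\omega_0\|_\infty\le C_\sigma\|v_0\|_{H^\sigma}$. Thus
$$
W\le C_T+C\sum_{q\ge0}w_q\frac{2^q}{a_q}\|\Delta_qf\|_{L^\infty_tL^\infty}.
$$
It remains to observe that for $|x-y|=\xi$,
$$
|v(t,x)-v(t,y)|\le C\sum_{q\ge-1}\min(\xi,2^{-q})z_q\le C\xi W.
$$
This proves the theorem. \qed

\section{Proof of Theorem \ref{main}}

Let $(v,\theta)$ be the maximal solution, and assume for contradiction that $T:=T^*$ is finite. By \eqref{max}, Theorem \ref{thmNS} applies with $f=\theta e_2$. From now on $C_T$ is the constant that it provides. We set
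$$
\Theta=1+\|\theta_0\|_\infty,\qquad\kappa=\frac{1-\bar\alpha}2\in\Big]0,\frac14\Big[.
$$

\subsection{Construction of the modulus}
Since $\bar\alpha<1$, the function $A$ is integrable on $]0,1]$. Thus \eqref{osg} forces $B(r)\to\infty$ as $r\to0$. We fix $\xi_1\in]0,\frac12]$ such that
\begin{equation}\label{xi1}
B(\xi_1)\ge4C_T,\qquad\xi_1\|\nabla\theta_0\|_\infty\le2\Theta.
\end{equation}

\begin{lem}\label{modulus}
For every $c_0>0$ there exist $\xi_0\in]0,\xi_1]$ and a concave nondecreasing function $\varpi$ on $\RR_+$ with the following properties.
\begin{enumerate}
\item $\varpi(0)=0$, $\varpi$ is linear on $[0,\xi_0]$, and $0<\varpi(\xi_0)\le c_0\xi_0A(\xi_0)B(\xi_0)$.
\item $\varpi$ is $C^1$ on $]\xi_0,\xi_1[$, where $\varpi'\le c_0AB$. It is not differentiable at $\xi_0$.
\item $\varpi=2\Theta$ on $[\xi_1,\infty[$.
\item $\xi^{-\kappa}\varpi(\xi)$ is nonincreasing on $[\xi_0,\infty[$.
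\end{enumerate}
\end{lem}

\begin{proof}
For $r\le\xi_1$ let $m(r)=\frac1r\int_r^{2r}AB$. This function is positive, continuous and nonincreasing. It satisfies $(AB)(2r)\le m(r)\le(AB)(r)$, so it is not integrable at the origin. Consequently
$$
\Phi(\xi):=2\Theta-\kappa c_0\int_\xi^{\xi_1}m(r)dr
$$
tends to $-\infty$ as $\xi\to0$. Let $\xi_0$ be the largest point of $]0,\xi_1]$ at which $\Phi(\xi)\le c_0\xi m(\xi)$. Either $\xi_0=\xi_1$, or equality holds at $\xi_0$. In both cases $\Phi(\xi_0)>0$.

We take $\varpi=\Phi$ on $[\xi_0,\xi_1]$, and extend it linearly to $[0,\xi_0]$ and by a constant to $[\xi_1,\infty[$. On $]\xi_0,\xi_1[$, the maximality of $\xi_0$ gives $\xi\varpi'=\kappa c_0\xi m\le\kappa\varpi$, whence (4). If $\xi_0<\xi_1$, the slope at $\xi_0$ drops from $c_0m(\xi_0)$ to $\kappa c_0m(\xi_0)$. If $\xi_0=\xi_1$, it drops to zero. Concavity and the other properties follow.
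\end{proof}

The constant $c_0$ will be chosen below. Define
$$
\Xi(t)=\sup_{x,y\in\RR^2}\big(\theta(t,x)-\theta(t,y)-\varpi(|x-y|)\big)\ge0,\qquad\Xi^*(t)=\sup_{[0,t]}\Xi.
$$
By concavity, $\varpi(\xi)\ge2\Theta\xi/\xi_1$ for $\xi\le\xi_1$. Hence $\Xi(0)=0$ by \eqref{xi1}. We will prove that $\Xi$ vanishes identically.

\subsection{Estimate of the velocity}

\begin{lem}\label{vel}
There is a constant $C_1$, depending only on the data in {\rm(H)}, with the following property. If $0<\xi=|x-y|\le\xi_1$ and $\rho=\max(\xi,\xi_0)$, then
$$
|v(t,x)-v(t,y)|\le C_T\xi+C_1\xi\frac{\varpi(\rho)}{\rho A(\rho)}+C_1\Xi^*(t).
$$
\end{lem}

\begin{proof}
For $q\ge0$ the kernel of $\Delta_q$ has zero mean. By concavity, $\varpi(|z|)\le(1+2^q|z|)\varpi(2^{-q})$. Therefore
$$
\|\Delta_q\theta\|_{L^\infty_tL^\infty}\le C\big(\varpi(2^{-q})+\Xi^*(t)\big).
$$
We insert this in Theorem \ref{thmNS}. By \eqref{low} and $\frac12<\alpha<1$, the term $\Xi^*(t)$ contributes at most $C\xi^\alpha\Xi^*(t)$ to $|v(t,x)-v(t,y)|$. With $E(\eta)=\frac{\varpi(\eta)}{\eta A(\eta)}$, it remains to check that
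$$
\sum_{\eta=2^{-q},\,q\ge0}\min\big(1,(\eta/\xi)^{\frac12}\big)E(\eta)\le CE(\rho).
$$
We use \eqref{scal} in three cases.
\begin{itemize}
\item If $\eta\ge\rho$, property (4) gives $E(\eta)\le CE(\rho)(\eta/\rho)^{\kappa+\bar\alpha-1}$, and $\kappa+\bar\alpha-1=-\kappa$.
\item If $\eta<\rho=\xi_0$, property (1) gives $E(\eta)\le CE(\rho)(\eta/\rho)^\alpha$.
\item If $\eta<\rho=\xi$, the monotonicity of $\varpi$ gives $(\eta/\xi)^{\frac12}E(\eta)\le CE(\rho)(\eta/\rho)^{\alpha-\frac12}$.
\end{itemize}
Each case leads to a convergent geometric series.
\end{proof}

Since $C_1$ does not depend on $c_0$, we can now fix $c_0=\frac1{4C_1}$.

\subsection{Estimate of the dissipation}

\begin{lem}\label{dis}
Suppose that the supremum $\Xi(t)$ is attained at $(x,y)$, with $\xi=|x-y|>0$. Then, with $\rho=\max(\xi,\xi_0)$,
$$
\cB\theta(t,x)-\cB\theta(t,y)\ge\frac12B(\rho)\varpi(\xi).
$$
\end{lem}

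\begin{proof}
We omit the time variable. The left-hand side equals $\int g(z)J_\cB(z)dz$, where
$$
g(z)=\theta(x)-\theta(y)-\theta(x+z)+\theta(y+z).
$$
This function is nonnegative by maximality. Let $r\ge\rho$, and let $D_x$, $D_y$ be the discs of radius $r$ centered at $x$ and $y$. Then
$$
\int_{|z|\le r}g(z)dz=\pi r^2\big(\varpi(\xi)+\Xi\big)-\Big(\int_{D_x\setminus D_y}\theta-\int_{D_y\setminus D_x}\theta\Big).
$$
The two sets on the right have area at most $2r\xi$. They are exchanged by the symmetry about $\frac{x+y}2$, which moves their points by at most $2r+\xi\le3r$. So the last parenthesis is at most $2r\xi(\varpi(3r)+\Xi)$. By property (4) and concavity,
$$
\varpi(3r)\le3^\kappa\varpi(r)\le3^{\frac14}\,\frac r\xi\,\varpi(\xi).
$$
Since $\pi-2\cdot3^{\frac14}>\frac12$ and $\pi r^2\ge2r\xi$, we obtain $\int_{|z|\le r}g\ge\frac12r^2\varpi(\xi)$. Hence
$$
\int g(z)J_\cB(z)dz\ge\frac12\varpi(\xi)\,r^2\essinf_{|z|\le r}J_\cB(z).
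$$
Taking the supremum over $r\ge\rho$ gives the result.
\end{proof}

\subsection{Lipschitz bounds}
The function $\theta$ is $C^1$, and $\partial_t\theta$ is bounded on compact time intervals. Thus $\Xi$ is locally Lipschitz on $[0,T[$. Let $t>0$ be a point where it is differentiable. If $\Xi(t)=0$, then $\Xi'(t)=0$ because $\Xi\ge0$.

Suppose now that $\Xi(t)>0$. By \eqref{max} and property (3), only pairs with $|x-y|<\xi_1$ give a positive value in the supremum. Since $\theta(t)$ vanishes at infinity, the supremum is attained at some $(x,y)$ with $0<\xi=|x-y|<\xi_1$. At $\xi$ the concave function $\varpi$ is touched from below by a $C^1$ function, so it is differentiable there. In particular $\xi\ne\xi_0$, and
$$
\nabla\theta(t,x)=\nabla\theta(t,y)=\varpi'(\xi)\frac{x-y}{\xi},\qquad\Xi'(t)=\partial_t\theta(t,x)-\partial_t\theta(t,y).
$$
We use the equation of $\theta$, Lemmas \ref{vel} and \ref{dis}, and the inequality $\xi\varpi'(\xi)\le\varpi(\xi)$. This gives
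$$
\Xi'(t)\le C_T\varpi(\xi)+C_1\xi\varpi'(\xi)\frac{\varpi(\rho)}{\rho A(\rho)}+C_1\varpi'(0)\Xi^*(t)-\frac12B(\rho)\varpi(\xi).
$$
The first term is at most $\frac14B(\rho)\varpi(\xi)$, by \eqref{xi1} and $\rho\le\xi_1$. The second term is at most $C_1c_0B(\rho)\varpi(\xi)=\frac14B(\rho)\varpi(\xi)$. Indeed, this follows from property (1) when $\xi<\xi_0$, and from property (2) when $\xi>\xi_0$.

We have shown that $\Xi'\le C_1\varpi'(0)\Xi^*$ almost everywhere. Since $\Xi(0)=0$, Gronwall's lemma gives $\Xi\equiv0$ on $[0,T[$. Letting $\xi\to0$ in the definition of $\Xi$ and in Lemma \ref{vel}, we obtain for all $t<T$
$$
\|\nabla\theta(t)\|_\infty\le\varpi'(0),\qquad\|\nabla v(t)\|_\infty\le C\Big(C_T+C_1\frac{\varpi'(0)}{A(\xi_0)}\Big).
$$
This contradicts \eqref{crit}. Hence $T^*=\infty$, and Theorem \ref{main} is proved. \qed

\subsection{Proof of Corollary \ref{corlog}}
By Lemma \ref{kernel}, both dissipations are jump operators, and we can take
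$$
A(r)=\frac{c\,r^{-\alpha}}{\log^a(\lambda+1/r)},\qquad\text{while}\qquad B(r)\ge\frac{c\,r^{\alpha-1}}{\log^b(\lambda+1/r)}\cdot
$$
Condition \eqref{scal} holds with the exponents $\alpha-\eta$ and $\alpha+\eta$ for every $\eta>0$. Choosing $\eta$ small gives (H). Finally $A(r)B(r)\ge c\,r^{-1}\log^{-a-b}(\lambda+1/r)$, which is not integrable at the origin because $a+b\le1$. \qed

\end{document}
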